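# Throughput Collapse and Throughput-Optimality in Node-Capacitated Broadcast

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the broadcast of a packet stream in a network where each node has a limited upload rate and must decide which neighbour to serve. In 2007, Massoulié, Twigg, Gkantsidis and Rodriguez proposed sending a random useful packet to the *most deprived* neighbour. They proved this rule throughput-optimal on complete graphs and left general topologies open. We show that it is not throughput-optimal. On the worst $n$-node networks it sustains only a $\Theta(1/n)$ fraction of the broadcast capacity, even if the graph is acyclic and all upload rates are equal. We then give two local policies that achieve the capacity of every network without trees or coding. The first keeps fewer than $n$ counters per node and is stable at every rate below capacity. The second is memoryless and observes exactly what the most-deprived rule observes. Both are analysed through virtual queues indexed by subsets of nodes.

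## 1. Introduction

In peer-to-peer streaming the bottleneck is usually the upload rate of a node, which is shared among its links. A broadcast policy must therefore choose both a neighbour and a packet, preferably from local information alone.

Massoulié et al. [2] showed that when each *link* has its own capacity, it is optimal to forward a uniformly random packet that the receiver lacks. For *node* capacities they added a second rule: serve the neighbour that lacks the largest number of one's packets. They proved this combination optimal on the complete graph, and [3] extends the result to certain dynamically resampled neighbourhoods. To our knowledge, its optimality on an arbitrary fixed graph has remained open.

Other optimal policies for general topologies need more resources. They use global state [1, 7], a scheduling oracle [4], network coding [8], or exponentially many queues per node [9]. Policies with small local state are known for acyclic graphs [5, 6].

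Our starting point is an idea of Sinha, Paschos and Modiano [1]. Duplication destroys flow conservation at the nodes. However, a packet can be regarded as one customer located at the *set* of nodes that hold it, and the resulting subset queues do conserve flow. These counts already serve as the Markov state in [2], and [1] derives a scheduling policy from their drift. We use them only in the analysis, so no node has to observe them.

Our contributions are as follows.

1. We answer the question left by [2] in the negative. The worst-case fraction of the capacity sustained by the most-deprived rule is $\Theta(1/n)$ (Theorem 1 and Proposition 1).
2. We give a local uncoded policy with fewer than $n$ counters per node that is throughput-optimal on every network (Theorem 2).
3. We show that the information available to the most-deprived rule is enough to achieve the capacity, with backlog $(\ln t)^{1+o(1)}$ at time $t$ (Theorem 3).

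Section 2 describes the model. Section 3 treats the most-deprived rule, and Sections 4 and 5 present the two new policies. Section 6 concludes. The three theorems are proved in the Appendix.

## 2. System Model

### 2.1 Network Model

The network is a directed graph $(V,E)$ with $n\ge2$ nodes and a source $r$. Packets arrive at $r$ as a Poisson process of rate $\lambda>0$. Node $u$ has an independent Poisson clock of rate $c_u\ge 0$, its *capacity*. At each tick it may *activate* one arc $(u,v)$ and copy one packet to $v$ instantly.

Arrivals and ticks are called *events*. Their total rate is $\Lambda=\lambda+\sum_u c_u$, and they play the role of the mini-slots in [1].

Let $P_v(t)$ be the set of packets received by $v$ up to time $t$. A packet in $P_u\setminus P_v$ is *useful* for the arc $(u,v)$, and

$$D_{uv}=|P_u\setminus P_v|$$

is the *deficit* of that arc. Every policy below sends a uniformly random useful packet over the activated arc, if there is one. The policies differ only in the arc they activate.

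### 2.2 Broadcast Capacity and Stability

Let $\mathcal F=\{S\subsetneq V: r\in S\}$, and let $\partial S$ be the set of arcs leaving $S$. An *allocation* is a vector $f\ge0$ on the arcs with $\sum_v f_{uv}\le c_u$ for every $u$. The broadcast capacity is

$$\lambda^*=\max_f\ \min_{S\in\mathcal F} f(\partial S). \tag{1}$$

Every packet must cross every cut, so no policy delivers a higher rate. By Edmonds' theorem [10], a packing of spanning trees attains it. We assume $\lambda^*>0$.

The *backlog* is the number of packets that some node still lacks.

**Definition 1.** A Markovian policy is *stable* if the empty state is positive recurrent. It is *throughput-optimal* if it is stable for every $\lambda<\lambda^*$. It *achieves the capacity* if, for every $\lambda<\lambda^*$, all nodes almost surely receive packets at rate $\lambda$.

We use Foster's criterion in the following form. An irreducible countable chain is positive recurrent if some nonnegative function has finite drift everywhere, and drift at most a negative constant outside a finite set.

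### 2.3 Subset Queues and System Dynamics

For $F\in\mathcal F$, let $Q_F$ be the number of packets held by exactly the nodes of $F$. A transmission to $v$ moves one packet from some queue $F$ to the queue $F\cup\{v\}$, or out of the system. The deficits are sums of these queues:

$$D_{uv}=\sum_{F:\,u\in F,\ v\notin F}Q_F. \tag{2}$$

A packet is *confined to* $S$ if all its holders lie in $S$. The number of such packets is

$$Y_S=\sum_{F\subseteq S}Q_F .$$

For $S\in\mathcal F$, each event changes it by

$$\Delta Y_S=\mathbf 1\{\text{arrival}\}-\mathbf 1\{\text{a packet confined to } S \text{ is sent across }\partial S\}. \tag{3}$$

The backlog is at most $\sum_{v\ne r}Y_{V\setminus\{v\}}$.

## 3. The Most-Deprived Policy $\pi^{MD}$

Under $\pi^{MD}$, node $u$ activates an arc maximizing $D_{uv}$. Ties may be broken by any rule, possibly random, that depends on the current state.

Equation (2) suggests a weakness. One large queue $Q_F$ adds weight to every arc leaving $F$. This includes arcs to nodes that would receive those packets anyway once a bottleneck elsewhere was cleared.

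### 3.1 The Network $\mathcal G_m$

The network has six core nodes $r,h,a_1,a_2,w_1,w_2$. It has three disjoint sets of *leaves*, with $|U|=m$ and $|B_1|=|B_2|=6m$, and one *relay* for each leaf. Thus $n=26m+6$. The arcs are the following.

- $r\to h$.
- $h\to a_1$, $h\to a_2$, and $h\to u$ for every $u\in U$.
- For $i=1,2$: $a_i\to w_i$, and $a_i\to b$ for every $b\in B_i$.
- A directed path from $w_1$ through the relays of $U\cup B_2$.
- A directed path from $w_2$ through the relays of $B_1$.
- An arc from each relay to its leaf.

Every node has capacity 1, and the graph is acyclic.

Deleting the arcs from $h,a_1,a_2$ to the leaves gives a spanning tree with out-degrees at most two, so $\lambda^*\ge 1/2$. The set consisting of $a_i$, $w_i$ and the relays on the path from $w_i$ is entered only by the arc $(h,a_i)$. The two arcs $(h,a_1)$ and $(h,a_2)$ share a capacity of 1. Hence $\lambda^*=1/2$.

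### 3.2 Throughput Collapse

> **Theorem 1 (Collapse of $\pi^{MD}$).** Let $m\ge41$ and $20/m\le\lambda\le1/2$. On $\mathcal G_m$, the chain induced by $\pi^{MD}$ is transient, and the backlog tends to infinity almost surely. With positive probability, $w_1$ and $w_2$ receive packets at rate at most $1/(3m)$.
>
> The same conclusions hold if every arc is made bidirectional and the leaves are given capacity zero. They also hold if transfers take an exponential time instead of being instantaneous.

*Proof.* See Appendix A.

The mechanism is a feedback loop. While $w_1$ is starved, the leaves in $U$ compete with $a_1$ and $a_2$ for the capacity of $h$. Then $a_1$ and $a_2$ obtain small and nearly disjoint samples of the stream. The packets that $w_2$ supplies to $B_1$ therefore barely reduce the deficits seen by $a_1$. So $a_1$ spends its capacity on $B_1$, and $w_1$ remains starved. The same happens to $w_2$.

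Theorem 1 gives instability at the load $\lambda/\lambda^*=40/m=1040/(n-6)$. This order is tight.

> **Proposition 1.** On every network, $\pi^{MD}$ is stable whenever $\lambda<\lambda^*/(n-1)$.

*Proof.* Consider the remaining work $\sum_F(n-|F|)Q_F$. An arrival raises it by $n-1$, and a useful transmission lowers it by one.

Suppose $Q_F>0$. By (1), the tails of the arcs in $\partial F$ have total capacity at least $\lambda^*$. Each of them has a positive deficit, so it makes a useful transmission whenever it ticks. The drift in every nonempty state is therefore at most $(n-1)\lambda-\lambda^*<0$. The empty state is reachable from every state, and Foster's criterion applies. ∎

## 4. A Throughput-Optimal Local Policy $\pi^{C}$

### 4.1 Relationship between Subset Queues and Cuts

An activation across $\partial S$ need not reduce $Y_S$, because the chosen packet may already have a holder outside $S$. The next lemma shows that this is rare when $Y_S$ is nearly maximal in a suitably weighted sense. The device of grading the weights by set size comes from the analysis of link capacities in [2, 3].

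Fix $0<\varepsilon\le1/4$ and put $b_S=1-\varepsilon^{|S|}$.

> **Lemma 1.** Let $X>0$ and $S\in\mathcal F$. Suppose that
> $$Y_{S'}\le(b_{S'}+\varepsilon^n)X\ \text{ for all } S'\in\mathcal F,\qquad Y_S\ge(b_S-3\varepsilon^n)X. \tag{4}$$
> Then every deficit in the network is at most $X$. Moreover, every arc $(u,v)\in\partial S$ has $D_{uv}\ge\varepsilon^nX$, and a uniformly random useful packet for it is confined to $S$ with probability at least $1-4\varepsilon$.

*Proof.* Let $k=|S|\le n-1$, so that $4\varepsilon^n\le\varepsilon^k$. A node $v\ne r$ lacks

$$Y_{V\setminus\{v\}}\le(1-\varepsilon^{n-1}+\varepsilon^n)X\le X$$

packets, and the source lacks none. This proves the first claim.

Now let $(u,v)\in\partial S$. Since $Y_S\ge(1-2\varepsilon^k)X$, the number of useful packets that are not confined to $S$ is at most

$$Y_{V\setminus\{v\}}-Y_S\le2\varepsilon^kX.$$

If $u\ne r$, the number of useful packets confined to $S$ is

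$$Y_S-Y_{S\setminus\{u\}}\ge(\varepsilon^{k-1}-\varepsilon^k-4\varepsilon^n)X\ge\varepsilon^{k-1}X/2.$$

If $u=r$, that number is $Y_S\ge X/2$, so the same lower bound holds. This lower bound is at least $\varepsilon^nX$. The ratio of unconfined to confined useful packets is at most $4\varepsilon$. ∎

### 4.2 The Policy

By Lemma 1, it is enough to activate every cut often enough. We obtain such activations from back-pressure [11] on fictitious tokens, with one token type per destination. Ho and Viswanathan [8] used per-destination counters of this kind to schedule coded multicast. We show that for broadcast, random useful forwarding can replace the coding.

Delete the arcs leaving nodes of capacity zero. For $d\ne r$, let $V_d$ be the set of nodes from which $d$ is reachable, including $d$ itself. A node learns which of these sets contain it by one initial backward flood.

Each $u\in V_d$ keeps a counter $Z_u^d$ of type-$d$ tokens. All counters start at zero, and $Z_d^d\equiv0$. Define

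$$W_{uv}=\sum_{d:\,v\in V_d}(Z_u^d-Z_v^d)^+ .$$

> **Algorithm 1: The policy $\pi^C$**
>
> At an arrival, the source adds one token of every type $d\ne r$ to its counters.
>
> At a tick, a node $u$ with at least one out-neighbour does the following.
> 1. It picks an out-neighbour $v$ with probability proportional to $e^{W_{uv}}$.
> 2. For each $d$ with $v\in V_d$ and $Z_u^d>Z_v^d$, it passes one type-$d$ token to $v$. The token disappears if $v=d$.
> 3. It sends $v$ a uniformly random useful packet, if there is one.

Passing a token only updates two counters. The policy has no tuning parameter and needs neither $\lambda$ nor the values of the positive capacities.

> **Theorem 2 (Throughput-optimality of $\pi^C$).** On every network, $\pi^C$ is stable for all $\lambda<\lambda^*$.

*Proof.* See Appendix B.

## 5. A Memoryless Policy $\pi^{D}$ Using Only Deficits

Theorem 1 might suggest that deficits carry too little information. The following policy shows otherwise.

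Before the system starts, each node $u$ with an out-neighbour draws a private table $p_u^0,p_u^1,\dots$. Its entries are independent, uniformly random probability vectors on the out-neighbours of $u$. The table never changes.

> **Algorithm 2: The policy $\pi^D$**
>
> At a tick, node $u$ does the following.
> 1. It computes $D=\max_vD_{uv}$, and idles if $D=0$.
> 2. It picks an out-neighbour $v$ according to $p_u^{\ell}$, where $\ell=\lfloor\sqrt{\ln D}\rfloor$ is its current *level*.
> 3. It sends $v$ a uniformly random useful packet, if there is one.

At some levels the tables happen to form a feasible allocation. Different nodes are generally at different levels. However, Lemma 1 puts all the nodes that serve a critical cut at the same level, without any communication between them. A feasible level then acts as a barrier to the backlog.

> **Theorem 3 (Deficits suffice).** On every network and for every $\lambda<\lambda^*$, the backlog of $\pi^D$, started empty, is almost surely at most $(\ln t)^{1+o(1)}$ as $t\to\infty$. In particular, $\pi^D$ achieves the capacity.

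*Proof.* See Appendix C.

Theorem 3 is an existence result. We do not claim that $\pi^D$ is positive recurrent. The $o(1)$ term depends on the network, the load and the tables, and the first feasible level may be extremely high.

## 6. Conclusion and Future Work

The most-deprived rule is optimal on complete graphs but can lose a factor of order $n$ on other graphs. Local uncoded policies can nevertheless achieve the capacity of every node-capacitated network.

Three questions remain. The first is whether a rule that sees only deficits can be positive recurrent throughout the capacity region. The second is how much $\pi^{MD}$ can lose on graphs of bounded degree, since $\mathcal G_m$ has nodes of degree $\Theta(n)$. The third is the size of the backlog under $\pi^C$, for which our proof gives no useful bound.

## Appendix

### A. Proof of Theorem 1

Write $R_v=|P_v|$, and let $j=3-i$ for $i\in\{1,2\}$. Define the overlaps

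$$I=|P_{a_1}\cap P_{a_2}|,\qquad J_i=|P_{a_i}\cap P_{w_j}|.$$

The source has a single out-neighbour, so any priority it gives to fresh packets is immaterial.

#### Part I: A starting state and three pathwise bounds

Let $T$ be a large multiple of $m(m+2)$. From the empty state, let $20T/m$ packets arrive and pass to $h$. Then let $h$ tick $T$ times while nothing else happens.

Under $\pi^{MD}$, each of the $m+2$ out-neighbours of $h$ receives exactly $T/(m+2)$ packets. With positive probability, $P_{a_1}$ and $P_{a_2}$ are disjoint. Restart time at zero in such a state, so that $I(0)=J_i(0)=0$.

Let $K(t)$ be $T$ plus the number of ticks of $h$ in $(0,t]$. Let $K_i(t)$ be the number of ticks of $a_i$ in $(0,t]$.

Every node other than $r$ holds a subset of $P_h$. Hence $h$ always serves an out-neighbour $x$ with the smallest $R_x$. Some $u\in U$ has received at most $K/m$ packets from $h$, and all its other packets lie in $P_{w_1}$. Applying this at the last time $h$ served $a_i$ gives

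$$R_{a_i}\le1+R_{w_1}+K/m. \tag{5}$$

For the same reason, no out-neighbour of $h$ has received more than $R_{a_i}+1$ packets from $h$. So, as long as $h$ has transmitted at every tick,

$$R_{a_i}\ge K/(m+2)-1. \tag{6}$$

Suppose that $a_i$ is about to serve $w_i$. Since $P_{w_i}\subseteq P_{a_i}$, the rule gives $R_{w_i}\le|P_{a_i}\cap P_b|$ for every $b\in B_i$. Some $b\in B_i$ has received at most $K_i/(6m)$ packets from $a_i$, and all its other packets lie in $P_{w_j}$. Therefore, just before this transmission,

$$R_{w_i}\le K_i/(6m)+J_i. \tag{7}$$

#### Part II: A likely event

Put $\sigma=\sigma(t)=(T+t)/m$ and $\delta=10^{-3}$. Take $T$ large enough that $\delta\sigma(0)\ge1$.

The arc $(r,h)$ behaves as an M/M/1 queue, and its departure rate is $\lambda\ge20/m$. By the strong law of large numbers, with probability tending to one as $T\to\infty$, we have for all $t\ge0$

$$|K-m\sigma|\le\delta\sigma,\qquad K_i\le(m+\delta)\sigma,\qquad R_h\ge19.9\,\sigma. \tag{8}$$

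Let $\Xi$ be one of $I,J_1,J_2$. It changes only at transmissions by $h$, $a_1$ or $a_2$, and then by at most one. For each such transmission after time zero, consider the probability that it increases $\Xi$, given the past, the sender and the receiver. Let $\hat\Xi$ be the running sum of these probabilities.

Indexed by the number $k$ of these transmissions, $\Xi-\hat\Xi$ is a martingale with increments in $[-1,1]$. Put $\eta=\delta/(5m)$. By Azuma's inequality,

$$\mathbb P\big(\exists k:\ \Xi-\hat\Xi\ge\eta(k+T)\big)\le\sum_{k\ge1}e^{-\eta^2(k+T)^2/(2k)}\le e^{-\eta^2T}\sum_{k\ge1}e^{-\eta^2k/2}.$$

The right side tends to zero as $T\to\infty$. Under (8) we have $k\le4m\sigma$, and always $T\le m\sigma$. Hence we can fix $T$ so that, with probability at least $1/2$, both (8) and

$$\Xi\le\hat\Xi+\delta\sigma\qquad(\Xi=I,J_1,J_2) \tag{9}$$

hold for all $t\ge0$. We work on this event.

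#### Part III: The nodes $w_1,w_2$ never catch up

We claim that $R_{w_1},R_{w_2}\le\sigma/3$ at all times. Suppose not, and let $t^*$ be the first time this fails. The following estimates hold for $t<t^*$.

By (5) and (8), $R_{a_i}\le1.34\,\sigma$. Hence $R_h-R_{a_i}\ge18.5\,\sigma$, and $h$ transmits at every tick. By (6) and $m\ge41$, we get $R_{a_i}\ge0.95\,\sigma$, and so $R_{a_i}-R_{w_i}\ge0.61\,\sigma$.

Thus a packet sent to $a_i$ is drawn uniformly from at least $18\sigma$ packets. A packet sent to $w_i$ is drawn uniformly from at least $0.6\,\sigma$ packets.

A packet sent to $a_i$ increases $I$ with probability at most $1.34/18<0.075$. There have been at most $2.68\,\sigma$ transmissions to $a_1$ and $a_2$ together. So (9) gives

$$I\le(0.075\times2.68+\delta)\,\sigma\le0.21\,\sigma .$$

The overlap $J_i$ can increase in two ways.

- A packet sent to $a_i$ lies in $P_{w_j}$. This has probability at most $(1/3)/18=1/54$, and there have been at most $1.34\,\sigma$ such transmissions.
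- A packet sent to $w_j$ lies in $P_{a_i}$, and hence in $P_{a_1}\cap P_{a_2}$. This has probability at most $0.21/0.6=0.35$, and there have been at most $\sigma/3$ such transmissions.

So (9) gives

$$J_i\le\Big(\frac{1.34}{54}+\frac{0.35}{3}+\delta\Big)\sigma\le0.15\,\sigma .$$

At time $t^*$, some $a_i$ serves $w_i$ and takes $R_{w_i}$ above $\sigma/3$. But (7) and (8) give

$$R_{w_i}(t^*)\le1+\frac{(m+\delta)\sigma}{6m}+0.15\,\sigma\le0.32\,\sigma<\sigma/3 .$$

This contradiction proves the claim.

On our event, $w_i$ receives packets at rate at most $1/(3m)$, and the backlog is always at least $19\sigma$. The starting state is reachable from the empty state, so the empty state is transient.

Every state leads to the empty state through a sequence of ticks without arrivals. The chain on the states reachable from the empty state is therefore irreducible and transient. Only finitely many states have a given backlog, so the backlog tends to infinity almost surely.

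#### Part IV: The two variants

Suppose every arc is made bidirectional and the leaves have capacity zero. The leaves never transmit. Every other node except $r$ holds a subset of the packets of its parent in the spanning tree of Section 3.1, so its new arc always has deficit zero. The process is therefore unchanged. The argument of Section 3.1 still gives $\lambda^*=1/2$.

Now suppose transfers take exponential times of rate $c_u$. A node selects its next transfer as soon as it is free and has a useful packet. A packet is useful if the sender has fully received it and the receiver has neither received it nor started to receive it. Count a packet in $P_v$ from the start of its transfer to $v$.

The starting state is reached as before, by holding the first transfer of $h$ while packets accumulate there. The only difference is that $h,a_1,a_2$ each have one transfer in progress. Let $K$ count the $T$ preparatory transfers and the later ticks, and add one to $K_i$. Then (5)–(7) hold with the same proofs, and (8) and (9) again hold with probability tending to one.

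Each of $h,a_1,a_2$ has at most one packet that it has not fully received. The sets from which packets are drawn thus shrink by at most one, and still have at least $18\sigma$ and $0.6\,\sigma$ elements. Part III applies unchanged. ∎

### B. Proof of Theorem 2

The counters and the choice of arcs do not depend on which packets are sent. We analyse them first.

#### Part I: Stability of the counters

Define

$$\Phi=\sum_{d,u}(Z_u^d)^2,\qquad W_u^*=\max_vW_{uv},\qquad \Psi=\sum_uc_uW_u^*,$$

with $W_u^*=0$ if $u$ has no out-neighbour.

Activating $(u,v)$ changes $\Phi$ by at most $2n-2W_{uv}$. The distribution $p$ in step 1 of Algorithm 1 has entropy $H(p)\le\ln n$, so

$$\sum_vp_vW_{uv}=\ln\sum_ve^{W_{uv}}-H(p)\ge W_u^*-\ln n .$$

The drift of $\Phi$ per unit time is therefore at most

$$C+2\lambda\sum_dZ_r^d-2\Psi,$$

where $C$ does not depend on the state.

Let $f$ attain (1). By the max-flow min-cut theorem, $f$ supports for each $d$ a flow of value $\lambda^*$ on paths from $r$ to $d$. These paths lie in $V_d$. Along each of them, the terms $(Z_u^d-Z_v^d)^+$ sum to at least $Z_r^d$. Thus

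$$\Psi\ge\sum_{(u,v)}f_{uv}W_{uv}\ge\lambda^*\sum_dZ_r^d ,$$

and the drift is at most $C-2(1-\lambda/\lambda^*)\Psi$.

Telescoping along a simple path from $u$ to $d$ gives $Z_u^d\le\Psi/c_{\min}$, where $c_{\min}$ is the least positive capacity. Hence the drift is at most $-1$ outside a finite set.

The state $Z=0$ is reachable from every state. To see this, take a type-$d$ token nearest to $d$ and activate the arcs of a shortest path from it to $d$ in order. Each activation has positive probability and advances the token. No activation increases the number of tokens of any type, so repeating this removes all tokens.

By Foster's criterion, the counters return to zero after a number of events with finite mean.

#### Part II: Cycles and cuts

Split the event sequence after each event that leaves $Z=0$. The resulting *cycles* are independent and identically distributed. Group them into *blocks* of $n-1$ cycles. Let $N$ be the number of events in a block, so that $\mathbb EN<\infty$.

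Let $A$ be the number of arrivals in a block, and $N_S$ the number of activations of arcs in $\partial S$. For $S\in\mathcal F$, choose $d\notin S$. All $A$ tokens of type $d$ travel from $r$ to $d$ within the block, and an activation carries at most one of them. Therefore $N_S\ge A$.

Fix a spanning tree directed away from $r$. Let $G$ be the event that the block consists of one activation of each tree arc and nothing else. When $Z=0$, a single activation is a complete cycle, so $g=\mathbb P(G)>0$. On $G$ we have $A=0$ and $N_S\ge1$ for every $S$. Hence

$$N_S\ge A+\mathbf 1_G\qquad\text{for all }S\in\mathcal F. \tag{10}$$

#### Part III: Drift of the subset queues

Observed at the ends of blocks, $(Q_F)$ is a Markov chain. Choose $\varepsilon\le1/4$ with $2^{n+3}\varepsilon\,\mathbb EN\le g/4$, and define

$$L=\max_{S\in\mathcal F}Y_S/b_S .$$

The sublevel sets of $L$ are finite. Since $b_S\ge1/2$, the change of $L$ over a block satisfies $\Delta L\le2N$.

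Let $X$ be the value of $L$ at the start of a block, and assume $\varepsilon^nX\ge n$. Call the block *short* if $N\le\varepsilon^nX$. On $G$ the block is short. Call $S$ *critical* if $Y_S\ge(b_S-2\varepsilon^n)X$ at the start of the block.

Condition on the event sequence of a short block. Each event changes each $Y_S$ by at most one, which has two consequences.

- A non-critical set ends the block with $Y_S/b_S\le X-\varepsilon^nX\le X-1$.
- A critical set satisfies (4) throughout the block.

Let $M$ count the pairs consisting of a critical set $S$ and an activation across $\partial S$ that fails to reduce $Y_S$. By Lemma 1, the conditional mean of $M$ is at most $2^n\cdot4\varepsilon N$.

By (3) and (10), each critical $Y_S$ changes by at most $M-\mathbf 1_G$ over the block. Since $1\le1/b_S\le2$, a short block has

$$\Delta L\le2M-\mathbf 1_G .$$

Averaging over all blocks gives

$$\mathbb E\,\Delta L\le2^{n+3}\varepsilon\,\mathbb EN-g+2\,\mathbb E\big[N\,\mathbf 1\{N>\varepsilon^nX\}\big].$$

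The last term tends to zero as $X\to\infty$. So the drift is at most $-g/2$ outside a finite set.

If the backlog is positive, a block in $G$ makes at least one useful transmission and has no arrivals. Hence $Q=0$ is reachable from every state. By Foster's criterion, the sampled chain returns to $Q=0$ after a number of blocks with finite mean. By Wald's identity, the full chain returns to $(Z,Q)=(0,0)$ after a number of events with finite mean. ∎

### C. Proof of Theorem 3

Put $\lambda'=(\lambda+\lambda^*)/2$. Choose $\varepsilon\le1/4$ such that $\mu=(1-4\varepsilon)\lambda'>\lambda$.

#### Part I: Feasible levels are frequent

Call level $\ell$ *feasible* if the allocation $f_{uv}=c_up_u^\ell(v)$ satisfies $f(\partial S)\ge\lambda'$ for all $S\in\mathcal F$.

An optimal allocation in (1) may be assumed to use the full capacity of every node that has an out-neighbour. All allocations close enough to it have every cut at least $\lambda'$. So the levels are feasible independently, with a common positive probability.

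By the Borel–Cantelli lemma, there is a constant $C$ such that, almost surely, the interval $[\ell,\ell+C\ln\ell]$ contains a feasible level for every large $\ell$. Fix tables with this property.

Put $X_\ell=e^{\ell^2+\ell}$. For $\ell\ge n\ln(1/\varepsilon)$, every $D\in[\varepsilon^nX_\ell,X_\ell]$ has level $\ell$.

#### Part II: A feasible level is a barrier

Let $X=X_\ell$ for a feasible level $\ell\ge n\ln(1/\varepsilon)$. In particular, $\varepsilon^nX\ge1$.

Suppose that (4) holds for a set $S$. By Lemma 1, the tail of every arc in $\partial S$ has its largest deficit in $[\varepsilon^nX,X]$. All these nodes are therefore at level $\ell$, and together they activate $\partial S$ at rate at least $\lambda'$.

By (3) and Lemma 1, the next event raises $Y_S$ with probability $\lambda/\Lambda$, and lowers it with probability at least $\mu/\Lambda$. Thus $(\mu/\lambda)^{Y_S}$ is a supermartingale for as long as (4) holds.

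Let $\kappa$ be the first event after which $Y_S>b_SX$ for some $S$. For this $S$, let $k$ be the last index with $0\le k<\kappa$ at which $Y_S\le(b_S-2\varepsilon^n)X$. Such an index exists because the system starts empty. Condition (4) holds at the indices $k,\dots,\kappa-1$, and $Y_S$ rises by more than $2\varepsilon^nX$ between $k$ and $\kappa$.

For a fixed pair $(S,k)$, stop the supermartingale when (4) first fails. The maximal inequality bounds the probability of such a rise by $(\lambda/\mu)^{2\varepsilon^nX}$. A union bound over $S$ and $k$ gives, for every integer $N\ge1$,

$$\mathbb P(\kappa\le N)\le2^nN(\lambda/\mu)^{2\varepsilon^nX}. \tag{11}$$

#### Part III: Growth of the backlog

Choose $C_1$ with $(\lambda/\mu)^{2\varepsilon^nC_1}\le1/4$. For large $i$, let $X^{(i)}$ be the smallest $X_\ell\ge C_1i$ with $\ell$ feasible.

Increasing $\ell$ by $O(\ln\ell)$ multiplies $X_\ell$ by $e^{O(\ell\ln\ell)}=X_\ell^{o(1)}$. So Part I gives $X^{(i)}=i^{1+o(1)}$.

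Apply (11) with $N=2^i$ and $X=X^{(i)}$. The resulting bound is at most $2^{n-i}$, which is summable in $i$. By the Borel–Cantelli lemma, almost surely for all large $i$, every $Y_S$ stays at most $X^{(i)}$ during the first $2^i$ events. During those events the backlog is at most $nX^{(i)}$.

The number of events up to time $t$ is almost surely asymptotic to $\Lambda t$. Hence the backlog at time $t$ is at most $(\ln t)^{1+o(1)}$, and every node receives packets at rate $\lambda$. ∎
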